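\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\title[Crepant resolutions, Frobenius and quotient singularities]{Noncommutative crepant resolutions, Frobenius maps and quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\RR{\mathbb R}
\def\PP{\mathbb P}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\bD{\mathbf D}
\def\hH{\widehat H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
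\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\divi}{div}

\begin{document}

\begin{abstract}
We study the normal singularities $R$ of characteristic $p$ for which the rings of differential operators $\End_{R^{p^e}}(R)$, $e\gg0$, are noncommutative crepant resolutions. We prove that such an $R$ is a finite quotient of a simplicial toric singularity, and that its non-F-regular locus has pure codimension $2p-2$. In dimension less than $2p-2$, these singularities are therefore exactly the linearly reductive quotient singularities. The bound is sharp for every $p$. We also show that for $p>5$, the Frobenius maps give noncommutative resolutions of an isolated double point if and only if it is simple.
\end{abstract}

\maketitle

\section{Introduction}

This work grows out of a construction of Toda and Yasuda \cite{TY}. Let $k$ be an algebraically closed field of characteristic $p>0$. Let $R$ be a complete normal local $k$-algebra of dimension $d\ge2$ with residue field $k$. For $q=p^e$, put
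\[
D_{R,e}:=\End_{R^q}(R)\cong\End_R(R^{1/q}).
\]
These rings exhaust the differential operators on $R$, and their definition involves no choice. Toda and Yasuda proved that for a tame quotient singularity and large $e$, the ring $D_{R,e}$ is Morita equivalent to the skew group ring. It is thus a noncommutative crepant resolution (NCCR) in the sense of Van den Bergh \cite{VdB}. From this they derived a McKay correspondence for F-blowups in which no group appears. They raised the following problem (see also \cite[\S1.3]{Ya}).

\begin{prob}\label{prob-main}
For which $R$ is $D_{R,e}$ an NCCR? For which $R$ does it at least have finite global dimension?
\end{prob}

So far the problem has been studied class by class. For large $e$, the ring $D_{R,e}$ is an NCCR for F-regular surface singularities (Hara \cite{Ha}), and more generally for linearly reductive quotient singularities (Liedtke and Yasuda \cite{LY}, building on \cite{Ya}). For toric singularities it has finite global dimension, and it is crepant only in the simplicial case (Faber, Muller and Smith \cite{FMS}). Cones over Grassmannians of planes are treated in \cite{RSV}. Dao \cite{Da} showed that $D_{R,e}$ is never an NCCR of a singular complete intersection which is regular in codimension two. On the other hand, computations of Hara, Sawada and Yasuda \cite{HSY} show that it is an NCCR, for $e\ge2$, of the rational double points $D_4^1$ and $D_5^1$ in characteristic two. These two are not F-regular.

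Our main result makes no further assumption on $R$. It says that the group can always be recovered.

\begin{thm}\label{thm-main}
Suppose that $D_{R,e}$ is an NCCR for two different values of $e$. Then it is an NCCR for all large $e$, the ring $R$ is Cohen-Macaulay and F-pure, and the following hold.
\begin{enumerate}
\item We have $R=T^\Gamma$, where $T$ is a simplicial toric singularity and $\Gamma$ is a finite group acting on $T$ freely in codimension one.
\item The locus where $R$ is not strongly F-regular is either empty or of pure codimension $2p-2$.
\item This locus is empty if and only if $R$ is a linearly reductive quotient singularity.
\end{enumerate}
\end{thm}

Together with \cite{LY}, this characterizes quotient singularities through the Frobenius map, much as Kunz's theorem \cite{Ku} characterizes regular rings.

\begin{cor}\label{cor-main}
Suppose that $d<2p-2$, or that $R$ is strongly F-regular in codimension $2p-2$. Then $D_{R,e}$ is an NCCR for all large $e$ if and only if $R$ is a linearly reductive quotient singularity.
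\end{cor}

The number $2p-2$ cannot be improved. The singularity $D_4^1$ turns out to be the first member of a family indexed by all primes.

\begin{thm}\label{thm-example}
For every $p$ and every $d\ge2p-2$, there is a wild quotient singularity $R$ of dimension $d$ which is not strongly F-regular and for which $D_{R,e}$ is an NCCR for all large $e$.
\end{thm}

The proof of Theorem \ref{thm-main} rests on the maximality of an NCCR. Maximality forces the summands of the Frobenius pushforwards to be stable under Frobenius \emph{pullback} too. They are then trivialized by a finite cover, and a Tannakian argument produces $T$. At a generic point of the wild locus, maximality becomes a condition on the representations of the inertia group. This condition determines the codimension.

Toda and Yasuda also proved that $D_{R,e}$ has finite global dimension for the singularities of type $A_1$ in odd characteristic, and they asked about the other simple singularities. We obtain the following answer, with a converse.

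\begin{thm}\label{thm-simple}
Suppose that $p$ is odd and that $R=k[[x_1,\dots,x_d,z]]/(z^2+f(x))$ is an isolated singularity.
\begin{enumerate}
\item If $\gldim D_{R,e}<\infty$ for some $e$, then $R$ is simple.
\item If $R$ is simple and $p>5$, then $\gldim D_{R,e}=d$ for all large $e$.
\end{enumerate}
\end{thm}

We do not classify the wild examples in dimension $\ge2p-2$, and we treat the second question of Problem \ref{prob-main} only for double points.

Section 2 establishes the stability under Frobenius pullback. The cover $T$ is constructed in Section 3, and the wild locus is analyzed in Section 4. Sections 5 and 6 contain the proofs of Theorems \ref{thm-example} and \ref{thm-simple}.

\subsection*{Convention and notation}
Local rings other than perfect closures are Noetherian, and modules over them are finitely generated. MCM stands for maximal Cohen-Macaulay. We write $\add M$ for the category of direct summands of the modules $M^{\oplus n}$. Over a normal domain, $X^*$ is the dual of $X$, and we put
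\[
X\odot Y:=(X\otimes Y)^{**},\qquad F^\times X:=(F^*X)^{**},
\]
where $F$ is the absolute Frobenius map. We identify $F^e_*R$ with $R^{1/q}$.

As in \cite{IW,LY}, for a reflexive module $M\ne0$, we call $\End_R(M)$ an \emph{NCCR} if it is MCM and has global dimension $d$. For Gorenstein $R$, it is equivalent to ask that it be MCM and of finite global dimension \cite[Lemma 4.2]{VdB}.

A \emph{linearly reductive quotient singularity} is a ring $k[[x_1,\dots,x_d]]^G$, where $G$ is a finite linearly reductive group scheme acting freely in codimension one. If $G$ is diagonalizable, we call it a \emph{simplicial toric singularity}. For a finite group $G$ acting on a ring $B$, the skew group ring is denoted by $B[G]$. Tate cohomology is denoted by $\hH^*$. Our reference for group cohomology is \cite{Br}.

\section{Frobenius summands}

We begin with a standard description of NCCRs. In the next lemma the residue field of $R$ may be arbitrary.

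\begin{lem}[cf.\ \cite{IW}]\label{lem-max}
Let $M\neq0$ be a reflexive $R$-module such that $\Lambda=\End_R(M)$ is MCM. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ is an NCCR.
\item Every reflexive $X$ with $\Hom_R(M,X)$ MCM belongs to $\add M$.
\item Every reflexive $X$ with $\Hom_R(X,M)$ MCM belongs to $\add M$.
\end{enumerate}
\end{lem}

\begin{proof}
Dividing a nonzero MCM $\Lambda$-module by a system of parameters raises its projective dimension by $d$. Also, every $d$-th syzygy over $\Lambda$ is MCM. So $\gldim\Lambda=d$ if and only if all MCM $\Lambda$-modules are projective. The functor $\Hom_R(M,-)$ is an equivalence from reflexive $R$-modules to right $\Lambda$-modules which are reflexive over $R$, and it identifies $\add M$ with the projectives \cite[Proposition 2.4]{IR}. Thus (1) and (2) are equivalent. For (3), apply this to $M^*$, whose endomorphism ring is $\Lambda^{\mathrm{op}}$.
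\end{proof}

\begin{prop}\label{prop-stable}
Suppose that $D_{R,e}$ and $D_{R,e'}$ are NCCRs, where $e<e'$. Put $\cC:=\add F^e_*R$. Then $R$ is Cohen-Macaulay and F-pure, $\add F^a_*R=\cC$ for all $a\ge e$, and $F^\times\cC\subset\cC$.
\end{prop}

\begin{proof}
The inclusion $R^{1/q}\subset\End_R(R^{1/q})$ is split by evaluation at $1$. Hence $R$ is Cohen-Macaulay. Lemma \ref{lem-max}(3) now gives $R\in\add F^{e'}_*R$, so $R$ is F-pure. Consequently the categories $\add F^a_*R$ increase with $a$.

The module $\Hom_R(F^{e'}_*R,F^e_*R)$ is a summand of $D_{R,e'}$, so it is MCM. By Lemma \ref{lem-max}, $F^{e'}_*R\in\cC$. In particular $\add F^{e+1}_*R=\cC$. Applying $F_*$ repeatedly, we obtain $\add F^a_*R=\cC$ for all $a\ge e$.

Finally, for $X\in\cC$, the module
\[
F_*\Hom_R(F^\times X,F^e_*R)\cong\Hom_R(X,F^{e+1}_*R)
\]
is MCM. Hence $\Hom_R(F^\times X,F^e_*R)$ is MCM, and $F^\times X\in\cC$ by Lemma \ref{lem-max}.
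\end{proof}

\begin{rem}
Modules closed under $F_*$ and $F^\times$ occur in \cite[\S6]{Ya}. Finiteness of the summands of the Frobenius pullbacks is studied in \cite{DS}.
\end{rem}

\begin{rem}
One value of $e$ is not enough in Theorem \ref{thm-main}. Let $p=2$ and let $R$ be the completed cone over $\PP^2\times\PP^2$. It comes from the degree zero part of $k[x_1,x_2,x_3,y_1,y_2,y_3]$, with $\deg x_i=1$ and $\deg y_i=-1$. The integral degrees of the square roots of the squarefree monomials are $-1,0,1$. Hence $D_{R,1}$ is Morita equivalent to the endomorphism ring of the tilting bundle $\cO(-1)\oplus\cO\oplus\cO(1)$ on a small resolution, which is an NCCR (cf.\ \cite[\S8]{VdB}). But $\Cl(R)=\ZZ$, so $R$ is not a finite quotient of a simplicial toric singularity.
\end{rem}

\section{Recovering the group}

In the first two subsections, $T$ is an F-pure complete normal local $k$-algebra of dimension $d$ with residue field $k$. We fix $r=p^a$. A reflexive $T$-module $X$ is called \emph{$r$-trivial} if $(F^\times)^aX$ is free. Equivalently, $T^{1/r}\odot X$ is a free $T^{1/r}$-module.

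\subsection{Modules trivialized by Frobenius}

The next proof combines Nori's Tannakian viewpoint \cite{No} with the semisimplification of a tensor category, as in \cite{AnK}.

\begin{prop}\label{prop-rank-one}
Every $r$-trivial module is a direct sum of modules of rank one.
\end{prop}

\begin{proof}
The category $\cT$ of $r$-trivial modules is closed under sums, summands, duals, the product $\odot$ and reflexive symmetric powers. Put $B:=T^{1/r}$ and
\[
\omega(X):=(B\odot X)\otimes_Bk .
\]
This is a $k$-linear symmetric monoidal functor from $\cT$ to vector spaces, and $\dim\omega(X)$ is the rank of $X$.

Let $X,Y\in\cT$ be indecomposable. We claim that a map $f:X\to Y$ with $\omega(f)\ne0$ is an isomorphism. The matrix of $B\odot f$ has a unit entry. Hence there is
\[
g'\in\Hom_B(B\odot Y,B\odot X)=B\odot\Hom_T(Y,X)
\]
with $\tr(g'f)=1$. Applying a $T$-linear retraction $B\to T$ to $g'$, we get $g:Y\to X$ with $\tr(gf)=1$. The ring $\End_T(X)$ is local. A non-unit $h$ in it has a power in $\fm_T\End_T(X)$, so $\omega(h)$ is nilpotent and $\tr(h)\in\fm_T$. Therefore $gf$ is a unit, and the claim follows.

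Let $\overline\cT$ be the quotient of $\cT$ by the morphisms killed by $\omega$. By the claim, non-isomorphic indecomposables have no nonzero maps between them in $\overline\cT$, and each has endomorphism ring $k$. So $\overline\cT$ is a semisimple abelian rigid tensor category with fiber functor $\omega$. By Tannaka duality \cite[Theorem 2.11]{DM}, it is the category of finite dimensional representations of an affine group scheme $H$.

For $X\in\cT$, consider the natural map
\[
(F^\times)^aX\to(\mathrm{Sym}^rX)^{**},\qquad 1\otimes x\mapsto x^r .
\]
After we apply $\omega$, its image is spanned by the elements $v^r$ with $v\in\omega(X)$. Its source is free, so these elements are $H$-invariant. Thus the image of $H$ in $GL(\omega(X))$ lies in the $a$-th Frobenius kernel. This image is a connected finite linearly reductive group scheme. By Nagata's theorem \cite[IV, \S3, 3.6]{DG}, such a group scheme is diagonalizable. Hence the simple representations of $H$ have dimension one.
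\end{proof}

\subsection{A regular cover}

\begin{prop}\label{prop-toric}
Suppose that $T^{1/q}$ is $r$-trivial for every $q$. Then $T$ is a simplicial toric singularity. Moreover, if a finite group $\Gamma$ of order prime to $p$ acts on the $k$-algebra $T$ freely in codimension one, then $T^\Gamma$ is a linearly reductive quotient singularity.
\end{prop}

\begin{proof}
Let $C\subset\Cl(T)$ be the subgroup killed by $r$, and let $q\ge r$. By Proposition \ref{prop-rank-one}, $T^{1/q}$ is a sum of rank one modules with classes in $C$. For $L\in C$, we have $L\odot T^{1/q}\cong T^{1/q}$. By the Krull-Schmidt theorem, $C$ is finite and every class in $C$ occurs in $T^{1/q}$ exactly $q^d/\sharp C$ times.

Let $K$ be the fraction field of $T$. Let $E\subset(K^{1/r})^\times$ be the group of elements $h$ for which $\divi(h):=\frac1r\divi(h^r)$ is an integral divisor. The surjection
\begin{equation}\label{eq-split}
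E/K^\times\to C,\qquad h\mapsto[\divi(h)]
\end{equation}
has a homomorphic section. Indeed, write $C$ as a sum of cyclic groups. If $[D]$ generates a factor of order $r'$ and $r'D=\divi(f)$, send $[D]$ to $f^{1/r'}$. When $\Gamma$ is given, we average the section to make it $\Gamma$-equivariant. This is possible because both groups in \eqref{eq-split} are killed by $r$.

Write the section as $\chi\mapsto h_\chi K^\times$, and put
\[
S_\chi:=Kh_\chi\cap T^{1/r},\qquad S:=\bigoplus_{\chi\in C}S_\chi .
\]
Then $S_\chi$ is a reflexive module of class $\chi$, and $S$ is a $C$-graded finite $T$-algebra with a homomorphism to $T^{1/r}$. Since $S^r\subset T$, the ring $S$ is local with residue field $k$. For $\chi\ne0$, the module $S_\chi$ contains no unit of $T^{1/r}$, so it lies in the maximal ideal $\fn$ of $S$.

At each height one prime of $T^{1/q}$, some element of $S_\chi$ is a unit. Hence every $T$-linear map $S_\chi\to T^{1/q}$ is multiplication by an element of $T^{1/q}$. It follows that the nonfree rank one summands of $T^{1/q}$ lie in $\fn T^{1/q}$. Nakayama's lemma gives a surjection
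\[
S^{\oplus q^d/\sharp C}\to T^{1/q}.
\]
Both sides are torsion-free of rank $q^d$ over $T$, so this map is an isomorphism.

In particular $S$ embeds in $T^{1/r}$. Its perfect closure is $\bigcup_qT^{1/q}$, which is faithfully flat over $S$. By transport of structure, the perfect closure is faithfully flat over $S^{1/p}$ too. So $S^{1/p}$ is flat over $S$, and $S$ is regular by Kunz's theorem \cite{Ku}.

The grading is an action of the diagonalizable group scheme $\mu:=\Spec k[C]$, with $S^\mu=T$. Over the regular locus of $T$, it makes $\Spec S$ a $\mu$-torsor. This proves the first assertion. If the section is $\Gamma$-equivariant, then the linearly reductive group scheme $\mu\rtimes\Gamma$ acts on $S$, freely in codimension one, with invariant ring $T^\Gamma$.
\end{proof}

\subsection{The Galois cover}

\begin{prop}\label{prop-cover}
Under the assumption of Theorem \ref{thm-main}, assertion (1) of that theorem holds. If $p\nmid\sharp\Gamma$, then $R$ is a linearly reductive quotient singularity.
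\end{prop}

\begin{proof}
Let $\cC$ be as in Proposition \ref{prop-stable} and put $M:=F^e_*R$. The modules $(F^\times)^aM$ lie in $\cC$ and have the same rank. So they fall into finitely many isomorphism classes. Choose $a$ and $b>0$ such that $Y:=(F^\times)^aM$ satisfies $(F^\times)^bY\cong Y$.

On the regular locus $U\subset\Spec R$, the module $Y$ is a vector bundle isomorphic to one of its Frobenius pullbacks. Such a bundle becomes trivial on a finite \'etale cover (\cite[Proposition 4.1.1]{Ka}, \cite{LS}). We take the cover connected and Galois, with group $\Gamma$, and let $T$ be the normalization of $R$ in it. Then $T$ is complete and local with residue field $k$, and $T\odot Y$ is free.

Since $R\subset T$ is \'etale in codimension one, $T^{1/q}=T\odot R^{1/q}$. Hence $T$ is F-pure. As $R^{1/q}\in\add M$, the module $T^{1/q}$ is $p^a$-trivial for every $q$. Now Proposition \ref{prop-toric} applies.
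\end{proof}

\section{The wild locus}

\subsection{Group cohomology and Frobenius splitting}\label{subsec-setting}

Let $(B,\fn,\kappa)$ be an F-finite Cohen-Macaulay complete normal local $k$-algebra of dimension $c\ge2$. Let $G$ be a finite group of $k$-automorphisms of $B$, with a Sylow $p$-subgroup $P\ne1$. Put $A:=B^G$, with maximal ideal $\fm$. We assume:
\begin{itemize}
\item $G$ acts trivially on $\kappa$ and freely in codimension one;
\item $P$ acts freely on the punctured spectrum of $B$;
\item the inclusion $B\subset B^{1/p}$ splits as a map of $B[G]$-modules.
\end{itemize}
By Galois descent in codimension one, $N\mapsto N^G$ is an equivalence from the $B[G]$-modules which are reflexive over $B$ to the reflexive $A$-modules. It sends $B^{1/q}$ to $A^{1/q}$. By the second assumption, the $B^P$-modules $\hH^i(P,N)$ have finite length for every finitely generated $B[G]$-module $N$. Restriction to $P$ is injective, so the $A$-modules $\hH^i(G,N)$ have finite length too.

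\begin{lem}[cf.\ \cite{ES}]\label{lem-depth}
Let $N$ be a $B[G]$-module which is MCM over $B$. Then $N^G$ is MCM if and only if $H^i(G,N)=0$ for $1\le i\le c-2$.
\end{lem}

\begin{proof}
The spectral sequences with $E_2$-terms $H^i(G,H^j_\fm(N))$ and $H^j_\fm(H^i(G,N))$ have the same abutment. By the first, the abutment vanishes in degrees less than $c$. The second is concentrated on the two axes. So it gives $H^i(G,N)\cong H^{i+1}_\fm(N^G)$ for $1\le i\le c-2$. Since $N^G$ is reflexive, the lemma follows.
\end{proof}

Let $(B_\infty,\fn_\infty,\kappa_\infty)$ be the perfect closure $\bigcup_qB^{1/q}$.

\begin{lem}\label{lem-perfect}
The $kG$-module $\fn_\infty$ is projective, and $B_\infty\cong\kappa_\infty\oplus\fn_\infty$ as a $kG$-module. The inclusions $k\subset B^{1/q}\subset B_\infty$ split over $kG$. Hence for a finite dimensional $kG$-module $W$, any $q$ and any $i>0$,
\[
H^i(G,W\otimes_kB^{1/q})=0\iff H^i(G,W)=0 .
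\]
\end{lem}

\begin{proof}
The cochains of $P$ with values in $\fn$ form a complex of finitely generated $A$-modules, and $H^1(P,\fn)$ has finite length. By the Artin-Rees lemma, a $1$-cocycle with values in a sufficiently high power of $\fn$ is a coboundary in this complex. So the Frobenius map acts nilpotently on $H^1(P,\fn)$. Since $\fn_\infty$ is the direct limit of copies of $\fn$ along Frobenius, $H^1(P,\fn_\infty)=0$. As $k$ is the only simple $kP$-module, $\fn_\infty$ is injective over $kP$. It is therefore injective and projective over $kG$. This proves the first assertion.

A $k$-linear retraction $\kappa^{1/q}\to k$ splits $k\subset B^{1/q}$. The iterates of the given splitting of $B\subset B^{1/p}$ split $B^{1/q}\subset B_\infty$. The last assertion follows, because $H^i(G,W\otimes B_\infty)=H^i(G,W)\otimes\kappa_\infty$.
\end{proof}

\subsection{A condition on finite groups}

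For a finite group $G$ and an integer $c\ge2$, consider the following condition.
\begin{itemize}
\item[$(*)_c$] A finite dimensional $kG$-module $W$ satisfies $H^i(G,W)=0$ for $1\le i\le c-2$ if and only if it is the direct sum of a projective module and copies of $k$.
\end{itemize}
This is a cluster tilting condition on $k\oplus kG$. For restrictions on cluster tilting over general self-injective algebras, see \cite{EH}.

\begin{prop}\label{prop-group}
Suppose that $p\mid\sharp G$ and that $(*)_c$ holds. Then a Sylow $p$-subgroup $P$ has order $p$, and $c=2p-2$.
\end{prop}

\begin{proof}
Write $\hH^j(W):=\hH^j(G,W)$. The spaces $\hH^0(k)$ and $\hH^{-1}(k)$ have dimension one. By $(*)_c$ and Tate duality,
\begin{equation}\label{eq-gap}
\hH^j(k)=0\qquad\text{for }1\le j\le c-2\text{ and for }-(c-1)\le j\le-2 .
\end{equation}
Let $K_1$ be the augmentation ideal of $kG$. Given $K_i$, put $a_i:=\dim\hH^0(K_i)$ and choose an exact sequence of finite dimensional modules
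\begin{equation}\label{eq-approx}
0\to K_{i+1}\to k^{a_i}\oplus Q_i\to K_i\to0 ,
\end{equation}
with $Q_i$ projective, such that $\hH^0(k^{a_i})\to\hH^0(K_i)$ is bijective. We claim the following for $1\le i\le c-1$.
\begin{enumerate}
\item[(a)] $\hH^j(K_i)=0$ for $1\le j\le i-1$, and $\hH^i(K_i)\ne0$.
\item[(b)] In the range $-(c-1-i)\le j\le0$, the space $\hH^j(K_i)$ has dimension one if $i$ is odd and $j=0$, or if $i$ is even and $j=-1$. Otherwise it is zero.
\end{enumerate}

For $i=1$, this follows from $\hH^j(K_1)=\hH^{j-1}(k)$. Assume the claim for some $i\le c-2$. By \eqref{eq-gap}, the long exact sequence of \eqref{eq-approx} gives $\hH^1(K_{i+1})=0$. It also gives $\hH^j(K_{i+1})\cong\hH^{j-1}(K_i)$ for $2\le j\le i$, and an injection $\hH^i(K_i)\to\hH^{i+1}(K_{i+1})$. This proves (a) for $i+1$. If $i$ is even, then $a_i=0$ and $\hH^j(K_{i+1})=\hH^{j-1}(K_i)$ for all $j$, which proves (b). If $i$ is odd, then $a_i=1$. For $-(c-2-i)\le j\le0$, we have $\hH^{j-1}(K_i)=0$, so
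\[
\hH^j(K_{i+1})=\ker\big(\hH^j(k)\to\hH^j(K_i)\big).
\]
This kernel has dimension one for $j=-1$ and is zero for the other $j$. The claim is proved.

By (a) and $(*)_c$, the module $K_{c-1}$ is the sum of $k^{a_{c-1}}$ and a projective module, and $a_{c-1}\ne0$. By (b), $c$ is even and $a_{c-1}=1$. Projective modules have dimension divisible by $\sharp P$. Modulo $\sharp P$, we therefore have
\[
\dim K_1\equiv-1,\qquad\dim K_{i+1}\equiv a_i-\dim K_i,\qquad\dim K_{c-1}\equiv1 .
\]
The first two congruences give $\dim K_{2n-1}\equiv-n$ for $2n\le c$. Hence $\sharp P$ divides $c/2+1$. Writing $\sharp P=mp$, we obtain
\begin{equation}\label{eq-lower}
c\ge2mp-2 .
\end{equation}

For an upper bound, consider the complex regular representation of $P$. Its restriction along any injective homomorphism $P'\to P$ is the same multiple of the regular representation of $P'$. So its Chern classes modulo $p$ are stable elements, and they come from $H^*(G,k)$ \cite[III.10]{Br}. On a subgroup of order $p$, the total Chern class is
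\[
\prod_{t\in\FF_p}(1+tu)^m=(1-u^{p-1})^m,
\]
where $u$ is a non-nilpotent class of degree two. Thus $H^{2m(p-1)}(G,k)\ne0$. Since $c$ is even, \eqref{eq-gap} gives $c\le2mp-2m$. With \eqref{eq-lower}, this forces $m=1$ and $c=2p-2$.
\end{proof}

\begin{cor}\label{cor-wild}
In the setting of \S\ref{subsec-setting}, suppose that $\End_A(A^{1/q})$ is an NCCR for some $q$. Then $c=2p-2$.
\end{cor}

\begin{proof}
We verify $(*)_c$. As in Proposition \ref{prop-stable}, $A$ is Cohen-Macaulay. By Lemmas \ref{lem-depth} and \ref{lem-perfect}, $H^i(G,k)=0$ for $1\le i\le c-2$. This is one implication of $(*)_c$.

Conversely, suppose that $H^i(G,W)=0$ in this range. Put $X:=(W^*\otimes_kB)^G$. By the same lemmas,
\[
\Hom_A(X,A^{1/q})=(W\otimes_kB^{1/q})^G
\]
is MCM. By Lemma \ref{lem-max}, $X\in\add A^{1/q}$. So $W^*\otimes B$ is a $B[G]$-summand of $(B^{1/q})^{\oplus n}$ for some $n$. By Lemma \ref{lem-perfect}, $W^*$ is then a $kG$-summand of $B_\infty^{\oplus n}$, which is a direct sum of copies of $k$ and of indecomposable projectives. Being finite dimensional, $W^*$ is a summand of a finite subsum. Hence $W^*$, and so $W$, has the required form.
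\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

In view of Propositions \ref{prop-stable} and \ref{prop-cover}, it remains to prove (2) and (3). The ring $T$ is a direct summand of a regular ring, so it is strongly F-regular and Cohen-Macaulay.

Let $\fq\subset T$ be a prime, $\fp:=\fq\cap R$, and $G\subset\Gamma$ the inertia group of $\fq$. Let $B$ be the completion of $T_\fq$, and put $A:=B^G$. Then $A$ is the completion of an \'etale local extension of $R_\fp$ \cite[Chapitre X]{Ra}. In particular $A^{1/q}=A\otimes_RR^{1/q}$, and $A$ is strongly F-regular if and only if $R_\fp$ is.

If $p\nmid\sharp G$, then $A$ is a direct summand of $B$, and so it is strongly F-regular. Suppose that $p\mid\sharp G$. The trace generates the $B$-module $\Hom_A(B,A)$, because $A\subset B$ is \'etale in codimension one. It sends $B$ into the maximal ideal of $A$, because $G$ acts trivially on the residue field. So the finite extension $A\subset B$ does not split, and $A$ is not strongly F-regular (cf.\ \cite[\S3]{Ya}).

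Thus the locus in (2) is the image of the closed set $Z\subset\Spec T$ of points whose inertia group has order divisible by $p$. The inertia group of the closed point is $\Gamma$. So if $Z$ is empty, then $p\nmid\sharp\Gamma$, and $R$ is a linearly reductive quotient singularity by Proposition \ref{prop-cover}. Conversely, such a singularity is a direct summand of a regular ring, and is strongly F-regular. This proves (3).

Now let $\fq$ be a generic point of $Z$, of height $c$. Then $c\ge2$, and $B$ and $G$ satisfy the assumptions of \S\ref{subsec-setting}. The second assumption holds by the minimality of $\fq$. The third holds because $A$ is F-pure and $B^{1/p}=B\odot A^{1/p}$.

Put $\Lambda:=\End_R(R^{1/q})$ with $q$ large. Then $\Lambda_\fp$ is MCM and has global dimension $c$ \cite[Proposition 2.17]{IW}. The extension $R_\fp\to A$ is flat, and $A/\fp A$ is a finite separable field extension of the residue field of $R_\fp$. So the largest semisimple quotient of $A\otimes\Lambda$ is the base change of that of $\Lambda_\fp$, and it has the same projective dimension. Hence $\End_A(A^{1/q})=A\otimes\Lambda$ is an NCCR. By Corollary \ref{cor-wild}, $c=2p-2$. \qed

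\subsection{The McKay correspondence for F-blowups}

Let $Y_e\to\Spec R$ be the $e$-th F-blowup. Its tautological bundle $\cE_e$ is the torsion-free pullback of $R^{1/q}$. For certain quotient singularities, $\cE_e$ induces a derived equivalence between $Y_e$ and $D_{R,e}$ \cite[\S3.4]{TY}. We obtain a converse.

\begin{cor}
Let $R$ be Gorenstein. Suppose that for two values of $e$, $Y_e$ is a crepant resolution and
\[
\cE_e^\vee\otimes^{\mathbf L}_{D_{R,e}}-:\bD^b(D_{R,e}\text{-}\mathbf{mod})\to\bD^b(\mathbf{Coh}(Y_e))
\]
is an equivalence. Then the conclusions of Theorem \ref{thm-main} hold.
\end{cor}

\begin{proof}
The equivalence gives $\mathbf R\End(\cE_e)=D_{R,e}$. By Grothendieck duality and crepancy, $\mathbf R\Hom_R(D_{R,e},R)\cong D_{R,e}$. So $D_{R,e}$ is MCM. It has finite global dimension because $Y_e$ is regular.
\end{proof}

\section{Wild quotient singularities}

In this section we prove Theorem \ref{thm-example}. Let $G:=\FF_p\rtimes\FF_p^\times$, with Sylow $p$-subgroup $P=\FF_p$.

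\begin{lem}\label{lem-affine}
A $kG$-module $W$, of any dimension, satisfies $H^i(G,W)=0$ for $1\le i\le2p-4$ if and only if it is the direct sum of a projective module and copies of $k$.
\end{lem}

\begin{proof}
Since $kG$ is a Nakayama algebra, every module is a direct sum of uniserial modules. So we may assume that $W$ is uniserial and not projective. Then a generator of $P$ acts by one Jordan block, of size $j<p$. The composition factors of $W$, from the top, are characters $\chi,\chi\theta,\dots,\chi\theta^{j-1}$ of $\FF_p^\times$. Here $\theta$ is the tautological character, of order $p-1$.

The spaces $\hH^{-1}(P,W)$ and $\hH^0(P,W)$ are the top and the socle of $W$. Cup product with $H^2(P,k)=\theta^{-1}$ gives
\[
\hH^{2n-1}(P,W)=\chi\theta^{-n},\qquad\hH^{2n}(P,W)=\chi\theta^{j-1-n}.
\]
The cohomology of $G$ is the invariant part of that of $P$. These characters are all nontrivial for $1\le n\le p-2$ exactly when $\chi=1$ and $j=1$.
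\end{proof}

The group $G$ permutes the set $\FF_p$. So it acts on the root lattice $Q$ and on the weight lattice $Q'$ of type $A_{p-1}$. It acts trivially on $Q'/Q\cong\ZZ/p$. For a generator $\sigma$ of $P$, we have $(1-\sigma)Q'=Q$, since $1-\sigma$ has determinant $p$. Put
\[
L:=Q\oplus Q,\qquad L':=Q'\oplus Q'=(1-\sigma)^{-1}L .
\]
Let $(B,\fn)$ be the completion of the group algebra $k[L]=\bigoplus_\lambda kx^\lambda$ at its augmentation ideal. It is regular of dimension $d=2p-2$. Put $R:=B^G$.

\begin{thm}\label{thm-wild}
The ring $R$ is not strongly F-regular, and $D_{R,e}$ is an NCCR for all large $e$.
\end{thm}

\begin{proof}
For $1\ne g\in G$, the codimension of the fixed locus of $g$ is the rank of $(1-g)L$. This rank is at least two, and it equals $d$ for $g=\sigma$. Moreover
\begin{equation}\label{eq-monomial}
B^{1/q}=\bigoplus_{\lambda\in q^{-1}L/L}B_\lambda,\qquad B_\lambda:=Bx^\lambda,
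\end{equation}
and $G$ permutes the summands. So we are in the setting of \S\ref{subsec-setting}. As in the proof of Theorem \ref{thm-main}, the trace shows that $R$ is not strongly F-regular.

We first determine the summands of $B^{1/q}$ over $B[G]$. A class $\lambda\in L'/L$ is fixed by $G$. Any other class in \eqref{eq-monomial} has a stabilizer of order prime to $p$, so its orbit contributes a projective $B[G]$-module. Only $O(q^{d-2})$ classes have a nontrivial stabilizer, so free orbits exist for large $q$. Hence for large $q$,
\[
\add B^{1/q}=\add M,\qquad M:=B[G]\oplus\bigoplus_{\lambda\in L'/L}B_\lambda .
\]

Next we show that $\End_{B[G]}(M)$ is MCM. By Lemmas \ref{lem-depth}, \ref{lem-perfect} and \ref{lem-affine}, $R$ is Cohen-Macaulay. The module $\Hom_{B[G]}(B_\lambda,B_\nu)=(B_{\nu-\lambda})^G$ is a summand of $R^{1/q}$, so it is MCM. The modules of homomorphisms to and from $B[G]$ are free over $B$.

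It remains to check condition (2) of Lemma \ref{lem-max}. Let $N$ be a reflexive $B[G]$-module such that $\Hom_{B[G]}(M,N)$ is MCM. Then $N$ is free over $B$. For $\lambda\in L'/L$, put $N(\lambda):=N\otimes_BB_{-\lambda}$. The module $N(\lambda)^G$ is MCM. By Lemmas \ref{lem-depth} and \ref{lem-affine}, $N(\lambda)$ is the direct sum of $k^{a_\lambda}$ and a projective $kG$-module. Here $a_\lambda=\dim\hH^0(G,N(\lambda))$ is finite. The inclusion of $k^{a_\lambda}$ defines a $B[G]$-linear map $B_\lambda^{\oplus a_\lambda}\to N$. Adding a free module, we obtain an exact sequence
\begin{equation}\label{eq-cover}
0\to N'\to C\to N\to0,\qquad C:=B[G]^{\oplus n}\oplus\bigoplus_{\lambda\in L'/L}B_\lambda^{\oplus a_\lambda}.
\end{equation}
The $kG$-modules $\fn$ and $B_\nu$, $0\ne\nu\in L'/L$, are summands of $\fn_\infty$. So they are projective by Lemma \ref{lem-perfect}. Hence $C(\lambda)\to N(\lambda)$ induces an isomorphism on $\hH^*(P,-)$. It follows that $N'(\lambda)$ is free over $kP$ for every $\lambda\in L'$.

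Now regard $N'$ as a module over the crystallographic group $\pi:=L\rtimes P$, with $\lambda\in L$ acting as $x^\lambda$. The group $\pi$ acts on the $d$-dimensional contractible space $L\otimes\RR$. The points with nontrivial stabilizer are the $\lambda\in L'$. The stabilizer of $\lambda$ is generated by $x^{\lambda-\sigma\lambda}\sigma$, and this element acts on $N'$ as $\sigma$ acts on $N'(\lambda)$. So $N'$ is free over the group algebra of every stabilizer. The spectral sequence of equivariant homology \cite[VII.7]{Br} gives $H_i(\pi,N')=0$ for $i>d$.

On the other hand, $N'$ is free over $B$, hence flat over $k[L]$. So $H_i(\pi,N')=H_i(P,W)$, where $W:=N'/\fn N'$. Therefore $W$ is projective over $kP$, and so over $kG$. An equivariant lift $W\to N'$ gives $N'\cong B\otimes_kW$, which is a projective $B[G]$-module. Since
\[
\Ext^1_{B[G]}(N,B[G])\cong\Ext^1_B(N,B)=0,
\]
the sequence \eqref{eq-cover} splits. Thus $N\in\add M$.
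\end{proof}

The ring $D_{R[[t]],e}$ is Morita equivalent to $D_{R,e}[[t]]$. So adjoining variables to $R$ completes the proof of Theorem \ref{thm-example}.

\begin{rem}
For $p=2$, the ring $R$ is the quotient of a two-dimensional torus by inversion, that is, the singularity $D_4^1$. The four modules $B_\lambda$ appear for $e=1$, and $B[G]$ appears for $e\ge2$. This agrees with the computer calculation in \cite{HSY}.
\end{rem}

\begin{prob}
Which wild actions occur in Theorem \ref{thm-main}?
\end{prob}

\section{Simple singularities}

In this section $p$ is odd. As in \cite{TY}, a hypersurface singularity is \emph{simple} if it has finitely many indecomposable MCM modules. An MCM module is a \emph{representation generator} if each indecomposable MCM module is one of its summands. For $d\ge2$, the endomorphism ring of a representation generator has global dimension $d$ \cite{Le}.

\subsection{Double points}

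The following implies Theorem \ref{thm-simple}(1).

\begin{prop}
Let $R$ be as in Theorem \ref{thm-simple}. If $\gldim D_{R,e}<\infty$, then $M:=R^{1/q}$ is a representation generator.
\end{prop}

\begin{proof}
If $d=2$, then all reflexive modules are MCM. So $D_{R,e}$ is an NCCR, and Lemma \ref{lem-max} applies. Suppose that $d\ge3$.

Let $\iota$ be the involution $z\mapsto-z$. For a nonfree indecomposable MCM module $C$, we have $\Omega C\cong\iota^*C$ (\cite{Kn}, \cite[Chapter 12]{Yo}). Since $R$ is a Gorenstein isolated singularity, there is an almost split sequence
\begin{equation}\label{eq-AR}
0\to C\to E\to\Omega^{d-2}C\to0
\end{equation}
\cite[Chapter 3]{Yo}. As $\iota$ extends to $R^{1/q}$, we have $\iota^*M\cong M$. So $C\in\add M$ implies $\Omega^{d-2}C\in\add M$.

Let $X$ be an MCM module. Write the minimal projective resolution of $\Hom_R(M,X)$ as
\[
0\to\Hom_R(M,C_n)\to\dots\to\Hom_R(M,C_0)\to\Hom_R(M,X)\to0,
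\]
with $C_i\in\add M$ and $C_n\ne0$. We must show that $n=0$. Suppose that $n\ge1$. The cokernel of the first map is reflexive, so it has depth at least two. Hence the first map is injective on $H^2_\fm$. For every MCM module $C$, there is a natural isomorphism
\[
H^2_\fm(\Hom_R(M,C))\cong\Ext^1_R(M,C),
\]
because $d\ge3$ and $M$ is locally free on the punctured spectrum. So $\Ext^1_R(M,C_n)\to\Ext^1_R(M,C_{n-1})$ is injective.

Suppose that $C_n$ has a nonfree indecomposable summand $C$. By minimality, $C\to C_{n-1}$ is not a split monomorphism. So it kills the class of \eqref{eq-AR}, which contradicts the injectivity. Hence $C_n$ is free, and $R\in\add M$. Then the complex $0\to C_n\to\dots\to C_0\to X\to0$ is exact, and the cokernel of $C_n\to C_{n-1}$ is MCM. Since $R$ is Gorenstein, $C_n\to C_{n-1}$ splits. This contradicts minimality.
\end{proof}

\subsection{Frobenius and Kn\"orrer periodicity}

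Let $Q=k[[x_1,\dots,x_m]]$ and let $f\in Q$ be a squarefree non-unit. For $0<j<q$, the pair $(f^{j/q},f^{(q-j)/q})$ is a matrix factorization of $f$ on the free $Q$-module $Q^{1/q}$. Put
\[
M_j:=Q^{1/q}/f^{j/q}Q^{1/q}.
\]
We say that $f$ is \emph{$q$-full} if every nonfree indecomposable MCM module over $Q/(f)$ is a summand of some $M_j$. The decompositions used in the next proof are due to Alhazmy and Katzman \cite{AK}.

\begin{lem}\label{lem-full}
Let $q>1$, and put $R':=Q[[z]]/(f+z^2)$ and $R'':=Q[[u,v]]/(uv-f)$.
\begin{enumerate}
\item If $(Q/(f))^{1/q}$ is a representation generator, then $f$ is $q$-full.
\item If $(R')^{1/q}$ is a representation generator, then $f$ is $q$-full.
\item If $f$ is $q$-full, then $(R'')^{1/q}$ is a representation generator.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $(Q/(f))^{1/q}=M_1$.

(2) We have $(R')^{1/q}=Q^{1/q}\oplus Q^{1/q}z^{1/q}$ and $z=\pm f^{(q-1)/2q}z^{1/q}$. Hence
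\[
(R')^{1/q}/z(R')^{1/q}\cong M_{(q+1)/2}\oplus M_{(q-1)/2}.
\]
Let $(\varphi,\psi)$ be a matrix factorization of $f$ of size $n$. Letting $z$ act on $Q^{\oplus2n}$ by $\left(\begin{smallmatrix}0&\varphi\\-\psi&0\end{smallmatrix}\right)$, we get an MCM $R'$-module $N$. The cokernel of $\varphi$ is a summand of $N/zN$. Since $N\in\add(R')^{1/q}$, the assertion follows.

(3) Grade $(R'')^{1/q}=\bigoplus_{j=0}^{q-1}N_j$ by $\ZZ/q$, with $u^{1/q}$ and $v^{1/q}$ in degrees $1$ and $-1$, and $Q^{1/q}$ in degree $0$. Each $N_j$ is an $R''$-module of rank $q^m$, and $N_0$ is free. For $0<j<q$, the module $N_j$ is generated by $Q^{1/q}u^{j/q}$ and $Q^{1/q}v^{(q-j)/q}$. So it is a quotient of the cokernel of
\[
\begin{pmatrix}v&-f^{(q-j)/q}\\-f^{j/q}&u\end{pmatrix}
\]
acting on $(Q^{1/q}[[u,v]])^{\oplus2}$. This cokernel is the image of $M_j$ under Kn\"orrer's functor. It is MCM of rank $q^m$, so it is isomorphic to $N_j$. Kn\"orrer's functor is an equivalence of the stable categories of MCM modules \cite{Kn}, and the assertion follows.
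\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-simple}(2)]
By the classification of Greuel and Kr\"oning \cite{GK},
\[
R\cong R_d:=k[[x,y,z_1,\dots,z_{d-1}]]/(g(x,y)+z_1^2+\dots+z_{d-1}^2),
\]
where $R_2$ is a rational double point. Since $p>5$, the ring $R_2$ is strongly F-regular. By Hara's theorem \cite{Ha} (see also \cite{LY}), $R_2^{1/q}$ is then a representation generator for all large $q$. For such $q$, Lemma \ref{lem-full}(2) and (3) show that $R_3^{1/q}$ is a representation generator. Lemma \ref{lem-full}(1) and (3) carry this property from $R_d$ to $R_{d+2}$. So it holds for every $d\ge2$, and $\gldim D_{R,e}=d$.
\end{proof}

\begin{rem}
The proof uses $p>5$ only to know that $R_2$ is strongly F-regular. So it covers the types $A$ and $D$ in every odd characteristic. It also shows that how large $e$ must be does not depend on the dimension.
\end{rem}

\end{document}
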